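\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\g}{\mathsf g}
\newcommand{\m}{\mathfrak m}
\newcommand{\ts}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Sectional curvature bounds for product limits of vacuum spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

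\begin{document}
\maketitle

\begin{abstract}
We prove that if a smooth four-dimensional product $\R\times X$ is a measured Lorentzian Gromov--Hausdorff limit of globally hyperbolic vacuum spacetimes of the same dimension, then $X$ has nonnegative \emph{sectional} curvature. No gauge, symmetry or tidal bound is assumed, and matter such as dust or electromagnetic fields is allowed. The result follows from a new energy inequality for smooth limits of vacuum spacetimes in any dimension, which is not implied by the classical energy conditions. Under our curvature hypothesis the conclusion is optimal: a closed three-manifold with finite fundamental group occurs as the factor $X$ if and only if its sectional curvature is nonnegative. We also show that cosmic strings are limits of vacuum spacetimes, so the flatness given by the exact splitting theorem does not persist in limits.
\end{abstract}

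\tableofcontents

\section{Introduction}

The Lorentzian splitting theorems identify globally hyperbolic spacetimes that contain a complete timelike line as products $(\R\times X,dt^2-\mathsf h)$. The curvature hypothesis determines which factors occur. If the timelike sectional curvature is nonnegative, as in Beem--Ehrlich--Markvorsen--Galloway \cite{BEMG}, then $X$ has nonnegative sectional curvature. Under the strong energy condition, as in Eschenburg \cite{Esch} and Galloway \cite{Gal}, it has nonnegative Ricci curvature. For a four-dimensional vacuum spacetime it is flat.

In Riemannian geometry, such conclusions pass to limits. Cheeger--Colding proved the almost-splitting theorem \cite{CC96}, and showed that noncollapsed limits of Ricci flat manifolds are Ricci flat on their regular part \cite{CC97}. A Lorentzian almost-splitting theorem was recently obtained by Gigli--Graf--McCann--Ohanyan--Woolgar--Zanardini \cite{GGMOWZ} under timelike sectional curvature bounds; see also Ketterer \cite{Ket} for generalized cones. The authors of \cite{GGMOWZ} show that their statement fails for vacuum spacetimes, and conjecture that it holds under Ricci bounds when closeness is understood in a measured sense.

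This article determines the curvature of the products that arise in the measured setting. The stability of timelike Ricci bounds (Cavalletti--Mondino \cite{CM}, Mondino--Ryborz--S\"amann \cite{MRS}) suggests only $\Ric_X\ge0$. The vacuum equations themselves are not stable, since small-scale structure can leave an effective stress-energy tensor in the limit. This \emph{backreaction} has been studied by Burnett \cite{Bur}, Green--Wald \cite{GW} and Huneau--Luk \cite{HL}, among others. Those works assume convergence of the metric components and bounds on their derivatives. Gromov--Hausdorff convergence provides neither, and it permits many small black holes.

We show that the sectional curvature bound nevertheless reappears in the limit. Our hypothesis is the following.

\begin{Definition}[Dominated Ricci curvature]
Let $K\ge0$. A spacetime is \emph{$K$-dominated} if
\[
\Ric(v,v)\ge0\qquad\text{and}\qquad \Ric(e,e)\le K\Ric(v,v)
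\]
for all unit timelike $v$ and all unit spacelike $e\perp v$.
\end{Definition}

Vacuum spacetimes are $0$-dominated. In dimension four, solutions of the Einstein equations with dust, collisionless matter, radiation or Maxwell fields are $1$-dominated. We use \emph{convergence in measure} (Definition \ref{D:conv}), which asks only that normalized volumes converge and that time separations converge outside sets of small volume.

\begin{Theorem}[Energy inequality for limits]\label{T:main}
Let $n\ge4$. Suppose that $K$-dominated globally hyperbolic spacetimes $(\cM_j,\g_j)$ of dimension $n$ converge in measure to a smooth globally hyperbolic spacetime $(\cM,\g)$ of dimension $n$. Let $e_0,\dots,e_{n-1}$ be an orthonormal basis at a point of $\cM$, with $e_0$ timelike. Then $\Ric(e_0,e_0)\ge0$, and for all $\delta\in(0,1)$,
\begin{equation}\label{E:main}
\Ric(e_{n-1},e_{n-1})\le(1+\delta)\sum_{a=1}^{n-2}\Ric(e_a,e_a)+\frac{C(n,K)}{\delta^5}\,\Ric(e_0,e_0).
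\end{equation}
\end{Theorem}

In a product, $\Ric(\partial_t,\partial_t)=0$, so we may let $\delta\to0$. On a three-manifold, $\Ric_{11}+\Ric_{22}-\Ric_{33}$ is twice the sectional curvature of $e_1\wedge e_2$. This proves the first half of our second result.

\begin{Theorem}[Characterization of the factors]\label{T:factor}
Let $X$ be a smooth Riemannian three-manifold.
\begin{enumerate}
\item[(i)] Suppose a globally hyperbolic open subset of $\R\times X$ is a limit in measure of four-dimensional globally hyperbolic spacetimes that are vacuum, or $K$-dominated for a fixed $K$. Then $X$ has nonnegative sectional curvature on the projection of that subset.
\item[(ii)] Suppose $X$ is closed, with finite fundamental group and nonnegative sectional curvature. Then for every $L>0$ the slab $(-L,L)\times X$ is a limit in measure of four-dimensional $3$-dominated globally hyperbolic spacetimes.
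\end{enumerate}
\end{Theorem}

Thus smooth product limits of four-dimensional vacuum spacetimes satisfy the curvature hypothesis of \cite{BEMG,GGMOWZ}, although the tidal forces along the sequence are arbitrary.

\begin{Remark}[Consequences and scope]\
\begin{enumerate}
\item[(i)] Theorem \ref{T:main} says that an observer who sees equality in the strong energy condition sees no positive pressure in any direction.
\item[(ii)] Stretch the Hopf fibers of the round $S^3$ by a factor $s$ with $4/3<s^2<2$. The resulting $X$ has positive Ricci curvature and some negative sectional curvatures. So $\R\times X$ satisfies the strong and dominant energy conditions, but no diamond in it is a limit of four-dimensional vacuum spacetimes. The same holds for Einstein--scalar field solutions, $\Ric=d\phi\otimes d\phi$, wherever $\nabla\phi$ is spacelike.
\item[(iii)] Cones $dt^2-t^2\mathsf h$ are the natural models for rescaled expanding universes. If a smooth four-dimensional cone is a limit as in Theorem \ref{T:main}, then $\mathsf h$ has sectional curvature at least $-1$.
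\item[(iv)] We assume that the limit is smooth and has full dimension. We do not prove the conjecture of \cite{GGMOWZ} that long maximizers force it to split. The spacetimes in Theorem \ref{T:factor}(ii) are not vacuum.
\end{enumerate}
\end{Remark}

The idea of the proof is as follows. By Bochner's formula, Ricci curvature gained in the limit equals Dirichlet energy lost by vector fields, much like the extra potential in homogenization \cite{CiMu}. We construct timelike fields on $\cM_j$ whose loss is bounded by the limiting Ricci curvature. From these we extract $n-2$ spacelike fields. The cross product is $1$-Lipschitz on orthonormal frames, so Kirszbraun's theorem yields a field in the remaining direction that loses no more energy than the others together.

The timelike fields come from an elliptic equation. Ellipticity was brought to the splitting theorems, through the $p$-d'Alembertian, in \cite{BGMOS}. We use instead graphs of prescribed mean curvature in one dimension higher, a device familiar from Jang's equation \cite{SY}; related equations were recently applied to Bartnik's conjecture \cite{Akd}.

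Section \ref{S:prelim} collects preliminary material. Section \ref{S:main} proves Theorem \ref{T:main}, and Section \ref{S:converse} proves Theorem \ref{T:factor}(ii). Section \ref{S:outlook} lists open questions. Appendix \ref{S:string} obtains cosmic strings as limits of vacuum spacetimes.

\subsection{Notation \& conventions}

The signature is $(+,-,\dots,-)$. We write $\tau$ for the time separation, set to zero on pairs that are not causally related. For a timelike vector or covector, $|v|=\g(v,v)^{1/2}$. An inequality $|df|\ge c>0$ includes the assertion that $\nabla f$ is future timelike. The mean curvature of a spacelike hypersurface is the divergence of its future unit normal. Constants $c,C>0$ do not depend on $j$. Bochner's formula is used in the form
\begin{equation}\label{E:bochner}
\dv(\nabla_VV-V\dv V)=\tr(\nabla V\circ\nabla V)-(\dv V)^2+\Ric(V,V).
\end{equation}

\section{Preliminary material}\label{S:prelim}

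\subsection{Convergence in measure}

Let $\cM_j$ and $\cM$ be globally hyperbolic and of finite volume, for instance open diamonds in larger spacetimes. Let $\m_j$ and $\m$ be their volume measures, normalized to have mass one.

\begin{Definition}[Convergence in measure]\label{D:conv}
We say $\cM_j\to\cM$ \emph{in measure} if there are Borel maps $\pi_j:\cM_j\to\cM$ and Borel sets $G_j\subset\cM_j$ such that
\[
\m_j(G_j)\to1,\qquad(\pi_j)_\#\m_j\rightharpoonup\m,\qquad\sup_{x,y\in G_j}|\tau_j(x,y)-\tau(\pi_jx,\pi_jy)|\to0.
\]
\end{Definition}

We use the same definition when $\cM$ is an open subset of a product over a polyhedral space.

\begin{Remark}[Other notions]
For smooth $\cM$, this follows from the distortion convergence of Braun--S\"amann \cite{BS}, and hence from box convergence. These are the notions considered in \cite{GGMOWZ}. Indeed, suppose $\tau_j(x,y)-\tau(x',y')\to0$ in probability, for independent pairs $(x,x')$, $(y,y')$ drawn from couplings of $\m_j$ and $\m$. Draw a large finite sample of pairs. For most further pairs $(x,x')$ there are sample pairs with $p\ll x\ll q$ and $p'\ll x'\ll q'$, where $p',q'$ are close to $x'$. The reverse triangle inequality then makes $\tau_j-\tau$ uniformly small on a set of pairs of almost full measure. On that set $x$ determines $x'$ up to a small error, and a measurable choice gives $\pi_j$.
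\end{Remark}

For functions, $\varphi_j\to\varphi$ means that $\varphi_j-\varphi\circ\pi_j\to0$ in $\m_j$-measure. All our limit functions are continuous almost everywhere, so integrals converge whenever the $\varphi_j$ are uniformly integrable.

A \emph{lift} of $x\in\cM$ is a sequence $x_j\in G_j$ with $\pi_jx_j\to x$. Every point has a lift. If $x\ll y$, then their lifts eventually satisfy $x_j\ll y_j$. Conversely, if $x_j\le y_j$ infinitely often, then $x\le y$, because $\tau(p,y)\ge\tau(p,x)>0$ for every $p\ll x$.

\subsection{Steep functions}

We use Minguzzi's distance formula \cite[Thm.\ 4.6]{Min}. In a globally hyperbolic spacetime, if $p\le q$, then $\tau(p,q)$ is the infimum of $f(q)-f(p)$ over smooth $f$ with $|df|\ge1$. If $p\not\le q$, then some such $f$ has $f(q)<f(p)$.

\begin{Lemma}[Transplanting steep functions]\label{L:steep}
Let $\cM_j\to\cM$ in measure. Let $\Omega\Subset\cM$ be open and causally convex with $\m(\partial\Omega)=0$, and let $f\in C^\infty(\Omega)$ be bounded with $|df|\ge1+2c$. Then there are finite sets $P_j\subset G_j$ and $f_j\in C^\infty(\cM_j)$ with $|df_j|\ge1+c$ such that, for $D_j:=I^+(P_j)\cap I^-(P_j)$,
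\[
1_{D_j}\to1_\Omega,\qquad f_j1_{D_j}\to f1_\Omega.
\]
Moreover, $f_j$ and $\tau_j$ are uniformly bounded on $D_j$, and every lift of a point of $\Omega$ eventually lies in $D_j$.
\end{Lemma}

\begin{proof}
Fix a finite set $P\subset\Omega$ and lifts of its points. For large $j$ we have $f(q)-f(p)>(1+c)\tau_j(p_j,q_j)$ whenever $p\ne q$ and $p_j\le q_j$. By the result just quoted, for all $p,q\in P$ there is a smooth $f_{pq}$ with
\[
|df_{pq}|\ge1+c,\qquad f_{pq}(p_j)=f(p),\qquad f_{pq}(q_j)\le f(q).
\]
Then $\max_p\min_qf_{pq}$ equals $f(p)$ at each $p_j$. Mollify the functions $\max$ and $\min$ to obtain $f_j$, with error at most $1/j$. Its differential is a convex combination of the $df_{pq}$, so $|df_j|\ge1+c$.

Now let $P$ become dense in $\Omega$, slowly with $j$. The assertions follow from the properties of lifts, the inclusion $J^+(P)\cap J^-(P)\subset\Omega$, and the monotonicity of $f_j$.
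\end{proof}

\subsection{Spacelike graphs and an energy identity}

Let $u$ be smooth with $|du|>1$. Its graph in $(\cM\times\R,\g-dz^2)$ is spacelike, with future unit normal $\nu=V+N\partial_z$, where
\[
N=(|du|^2-1)^{-1/2},\qquad V=N\nabla u,\qquad|V|^2=1+N^2.
\]
Under projection to $\cM$, its induced metric is $\hat\g=du^2-\g$ and its shape operator is $A=\nabla V$. Hence its mean curvature is $H=\dv V$, and $\tr(A\circ A)=|A|^2$, the norm being that of $\hat\g$.

Let $\psi:[0,\infty)\to[0,1]$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ near $\infty$. Set
\begin{equation}\label{E:energy}
\cE=\psi(N)\big(|A|^2-H^2\big)+\psi'(N)\Big(\frac{V(N)^2-\g(\nabla N,\nabla N)}N-H\,V(N)\Big).
\end{equation}

\begin{Lemma}[Energy identity]\label{L:energy}
The fraction in \eqref{E:energy} is nonnegative, and $\cE\ge\psi(N)|A|^2-C_\psi H^2$. If $\psi(N)$ has compact support in the domain of $u$, then
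\[
\int\cE\,d\m=-\int\psi(N)\Ric(V,V)\,d\m.
\]
\end{Lemma}

\begin{proof}
We have $\g(\nabla N,\nabla N)\le V(N)^2/|V|^2$. So the fraction is at least $NV(N)^2/(1+N^2)$, and completing the square gives the lower bound. From $|du|^2=1+N^{-2}$ we get $\nabla_VV=(V(N)V-\nabla N)/N$. The fraction therefore equals $dN(\nabla_VV)$. Multiply \eqref{E:bochner} by $\psi(N)$ and integrate by parts.
\end{proof}

\section{The energy inequality}\label{S:main}

Throughout this section, $\cM_j\to\cM$ is as in Theorem \ref{T:main}.

\subsection{Lenses and their approximation}

\begin{Definition}[Lenses]
Let $(t,y)\in\R\times\R^{n-1}$ be coordinates on a causally convex open subset of $\cM$, with $\partial_t$ future timelike. Let $w(y)\ge0$ be smooth and positive exactly on an open ball $B$. Let $\zeta$ be a smooth function on the circle $\T=\R/4b\mathbb Z$ which is even about $\pm b$ and quadratic near $\pm b$, with $\zeta(\pm b)=\pm\kappa$ and $0<\zeta'\le1$ on $I=(-b,b)$. Assume that $dt-\sigma\,dw$ is future timelike with $|dt-\sigma\,dw|>w$ for all $|\sigma|\le\kappa$, and that
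\[
\Omega=\{|t|<\kappa w(y)\}
\]
is relatively compact in the chart. We call $\Omega$ a \emph{lens}. Its \emph{time function} $u:\Omega\to I$ is defined by $t=w(y)\zeta(u)$.
\end{Definition}

A lens is causally convex, because $t\pm\kappa w$ increase along future causal curves. Also $|du|>1$, and $N\to0$ at $\partial\Omega$, so Lemma \ref{L:energy} applies to $u$.

\begin{Proposition}[Approximation of lenses]\label{P:lens}
For every lens there are causally convex open sets $\Omega_j\subset\cM_j$ and smooth $u_j:\Omega_j\to I$ with $|du_j|>1$ such that:
\begin{enumerate}
\item[(i)] $N_j\le C$, and $\{N_j\ge\eta\}$ is compact in $\Omega_j$ for every $\eta>0$;
\item[(ii)] $1_{\Omega_j}\to1_\Omega$ and $u_j1_{\Omega_j}\to u1_\Omega$;
\item[(iii)] $H_j1_{\Omega_j}-(H1_\Omega)\circ\pi_j\to0$ in $L^2(\m_j)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{STEP 1: An equation for the lens.}
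The hypersurface
\[
\Sigma=\{t=w(y)\zeta(z),\ y\in\bar B\}\subset\cM\times\T
\]
is compact and spacelike. Its mean curvature is a smooth function $H(y,\sigma)$ of $y$ and $\sigma=\zeta(z)\in[-\kappa,\kappa]$, since $\zeta'^2$ and $\zeta''$ are smooth functions of $\zeta$. On $\Omega$ put $\sigma=t/w$ and
\[
f=\sigma+\lambda^{-1}H(y,\sigma),\qquad F=\lambda(f-\zeta(z)).
\]
Then $\Sigma$ has mean curvature $F$. Since $w\,df=dt-\sigma\,dw+O(\lambda^{-1})$, there is $c>0$ with $|df|\ge1+2c$ for all large $\lambda$. This gives $|dF|\ge\lambda c$ on $\Omega\times\T$.

By compactness and non-imprisonment, $\Ric(\dot\gamma,\dot\gamma)\ge-C_0$ along the unit normal geodesics of $\Sigma$ for as long as they remain in $\bar\Omega\times\T$. Fix $\lambda$ with $\lambda c\ge C_0+1$. Take $P_j,D_j,f_j$ from Lemma \ref{L:steep}, and set $F_j=\lambda(f_j-\zeta)$. Then $|dF_j|\ge\lambda c$ as well.

\medskip\noindent\textbf{STEP 2: Solving the equation on $\cM_j$.}
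In this step $j$ is fixed. The set $D_j$ is globally hyperbolic and has finitely many components. Write $D_j=\R\times S$ using a Cauchy temporal function $\ts$ \cite{BeSa}. The set
\[
\cK_j=\Big\{x:\ \max_{p\in P_j}\tau_j(p,x)\ge1/j,\ \ \max_{p\in P_j}\tau_j(x,p)\ge1/j\Big\}
\]
is compact in $D_j$. Choose $\Theta>1+\max_{\cK_j}|\ts|$. Choose a smooth compact domain $S_0\subset S$ whose interior contains both sets $J^\pm(\cK_j)\cap\{\ts=0\}$.

Let $k(\ts)$ be smooth, nondecreasing and zero for $|\ts|\le\Theta-1$. We take $\pm k(\pm\Theta)$ so large that $F_j+k$ is greater than the mean curvature of $\{\Theta\}\times S_0$ on that slice, and less than that of $\{-\Theta\}\times S_0$ on that slice. By concentrating $k$ near $\pm\Theta$, we make its $L^2(\m_j)$ norm on $[-\Theta,\Theta]\times S_0$ at most $1/j$.

We claim there is a smooth spacelike graph $\ts=h(y,z)$ over $S_0\times\T$, even in $z$ about $\pm b$, such that
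\begin{equation}\label{E:pmc}
H=F_j+k,\qquad|h|<\Theta,\qquad h=0\ \text{ on }\partial S_0\times\T.
\end{equation}
We use the continuity method among even functions. Interpolate linearly between $H_0(y)+\Lambda\ts$ and $F_j+k$, where $H_0$ is the mean curvature of $\{\ts=0\}$ and $\Lambda$ is large. The first problem has the solution $h=0$. Each intermediate right-hand side $\tilde F$ has future timelike gradient. The linearization under normal variations,
\[
\mathcal L=\Delta-\big(|A|^2+\Ric(\nu,\nu)+d\tilde F(\nu)\big),
\]
is therefore invertible under Dirichlet conditions. The slices $\ts=\pm\Theta$ are strict barriers.

It remains to bound the tilt $v$, the scalar product of $\nu$ with the unit normal of the $\ts$-slices. This is Bartnik's gradient estimate \cite[Thm.\ 3.1]{Bar}, whose argument we recall; its constants may depend on $j$. Where $v\ge2$, we have $|\nabla h|\ge cv$, $|\Delta h|\le Cv^2$ and
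\[
\Delta v\ge v|A|^2-Cv^2(|A|+v),\qquad|\nabla v|\le v\|A\|_{\rm op}+Cv^2,\qquad|A|^2\ge(1+\tfrac1n)\|A\|_{\rm op}^2-C.
\]
At an interior maximum of $\log v+\Lambda'|h|$, these give $c\Lambda'^2v^2\le C\Lambda'v^2$. On the boundary, the tangential trace of $A$ is $O(v)$, so the conormal derivative of $\log v$ is $O(v)$. The inward derivative of $\Lambda'|h|$ is at least $c\Lambda'v$. For large $\Lambda'$, the maximum thus occurs where $v<2$. The equation is then uniformly elliptic, and standard H\"older and Schauder estimates prove the claim.

Write $\nu=V+N\partial_z$. Translating in $z$ gives $\mathcal LN=-\lambda\zeta'$. On the boundary of $S_0\times\bar I$ we have $h_z=0$, that is, $N=0$. The maximum principle yields $0<N\le1/c$ in the interior, with $c$ from Step 1. So $h_z>0$ there. This part of the hypersurface is therefore the graph of a function $u_j$ on
\[
\Omega_j=\{h(y,-b)<\ts<h(y,b)\},
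\]
and (i) holds. Extend $h$ by zero to $S\times\T$, and call its graph $\Sigma_j$. Future causal curves can cross $\Sigma_j$ only upwards. In particular, $\Omega_j$ is causally convex.

\medskip\noindent\textbf{STEP 3: Convergence of the solutions.}
We give a measure-theoretic version of the uniqueness argument of Brill--Flaherty \cite{BF}. The products $\cM_j\times\T$ converge in measure to $\cM\times\T$, and we keep the notation $\tau_j,\m_j,\pi_j$ for them. Define
\[
d_j=\max_{x\in\Sigma_j}\tau_j(x,\cdot)\quad\text{on }D_j\times\T,\qquad d^*=\max_{x\in\Sigma}\tau(\cdot,x)\quad\text{on }\Omega\times\T.
\]
The $d_j$ are uniformly bounded and nondecreasing towards the future. Pass to a subsequence along which they converge on lifts of a countable dense set. Let $d(x)$ be the supremum of these limits over points of $I^-(x)$. It equals the infimum over $I^+(x)$, except at countably many points of each timelike curve. Hence $d$ is continuous almost everywhere and $d_j\to d$. Moreover, $d(x')\ge d(x)+\tau(x,x')$ whenever $d(x)>0$ and $x\ll x'$.

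Fix $s>0$ and put
\[
Y=\{d>2s,\ d^*>s\},\qquad Y'=\{d\ge s,\ d^*\ge2s\}.
\]
Positive level sets of $d$ and $d^*$ are achronal, so they have measure zero.

First consider a point of $D_j\times\T$ with $d_j>2s$ and $d^*\circ\pi_j>s$, and a maximizer from $\Sigma_j$ to it. For large $j$, the midpoint projects into $\cK_j$. The foot point therefore lies over the interior of $S_0$, and $k\le0$ there. By Raychaudhuri's equation, the expansion along the maximizer is at most the value of $F_j$ at the foot. Move the point back by proper time $s$. Since $F_j$ increases along the maximizer, the expansion is at most the value of $F_j$ at the new point. At that point $d_j>s$, and also $d^*\circ\pi_j\ge2s-o(1)$ if both points lie in $G_j\times\T$. Distinct shortened maximizers have distinct endpoints. The area formula for the normal exponential map thus gives, as $j\to\infty$,
\begin{equation}\label{E:back}
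\m(Y)\le\int_{Y'}e^{sF}\,d\m.
\end{equation}

Next, move each $x\in Y'$ forward by $s$ along a maximizer to $\Sigma$. The new point satisfies $d\ge2s$ and $d^*\ge s$. The endpoint of the maximizer is not on $\partial\Sigma$, because $t+\kappa w$ is positive at $x$ and zero there. By Raychaudhuri's equation and the choice of $\lambda$, the expansion along the maximizer is at least
\[
F(x)+(\lambda c-C_0)\,d^*(x)\ge F(x)+2s.
\]
The area formula now gives
\begin{equation}\label{E:forward}
e^{2s^2}\int_{Y'}e^{sF}\,d\m\le\m(Y).
\end{equation}
Together, \eqref{E:back} and \eqref{E:forward} force $\m(Y)=0$. As $s$ is arbitrary, $\{d>0,\ d^*>0\}$ has measure zero.

Suppose a point of $\Omega\times\T$ strictly below $\Sigma$ had lifts on or above $\Sigma_j$ along this subsequence. Then $d>0$ and $d^*>0$ on an open set just to its future, which is impossible. The argument applies to every subsequence, and also with time reversed. So the regions above and below $\Sigma_j$ converge in measure to those above and below $\Sigma$. Since $h$ is monotone in $z\in I$, this proves (ii). Finally, (iii) follows from \eqref{E:pmc}, which reads $H_j=\lambda(f_j-\zeta(u_j))+k$.
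\end{proof}

Lemma \ref{L:energy} and the strong energy condition now imply that, for every $\eta>0$,
\begin{equation}\label{E:L2}
\sup_j\int_{\{N_j\ge\eta\}}|A_j|^2\,d\m_j<\infty.
\end{equation}

\subsection{Convergence of gradients and Hessians}

Consider finitely many lenses $\Omega^a$, with intersection $O$. Assume that $n$ of their time functions form a coordinate system on all of $O$. Set
\[
\Gamma^{ab}=\g(\nabla u^a,\nabla u^b),\qquad S^{abc}=\nabla^2u^a(\nabla u^b,\nabla u^c),
\]
and define $\Gamma_j,S_j$ in the same way on $O_j=\bigcap_a\Omega_j^a$.

\begin{Proposition}[Convergence of derivatives]\label{P:deriv}
Let $\cK\subset O$ be compact. There are sets $E_j\subset O_j\cap\pi_j^{-1}(\cK)$ with $\m_j(\pi_j^{-1}(\cK)\setminus E_j)\to0$ on which $(u_j,\Gamma_j,H_j)-(u,\Gamma,H)\circ\pi_j\to0$ uniformly. Moreover, $S_j1_{E_j}$ is bounded in $L^2(\m_j)$, and for every continuous $\varphi$ supported in $\cK$,
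\[
\int_{E_j}(\varphi\circ\pi_j)\,S_j\,d\m_j\to\int\varphi S\,d\m.
\]
\end{Proposition}

\begin{proof}
\textbf{STEP 1: Gradients.}
We average over geodesics, as in the segment inequality of \cite{CC96}. Take small balls $B_0,B_1$ with $\bar B_0\ll\bar B_1$, in a part of $O$ where maximizers are unique and depend smoothly on their endpoints. Choose $x,y\in G_j\cap O_j$ independently according to $\m_j$, conditioned on $\pi_jx\in B_0$ and $\pi_jy\in B_1$. Let $\gamma_j:[0,1]\to O_j$ be the almost surely unique maximizer from $x$ to $y$. Let $\gamma$ be the maximizer from $\pi_jx$ to $\pi_jy$.

Under the strong energy condition, contraction by a factor $s$ along maximizers towards a point has Jacobian at least $s^n$. Hence the law of $\gamma_j(s)$ is at most $C\m_j$, uniformly in $s\in[0,1]$. In particular, $\gamma_j(s)\in G_j$ with probability tending to one. Its image under $\pi_j$ is then an approximate intermediate point, and so is close to $\gamma(s)$. Thus $u^a_j(\gamma_j(s))-u^a(\gamma(s))\to0$ in probability, for each $s$.

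Put $p_j=(u^a_j\circ\gamma_j)'>0$, and fix $\Lambda>1+\sup(u^a\circ\gamma)'$. The speed $|\dot\gamma_j|$ is bounded above and below, and $|du_j^a|>1$. Where $p_j\le\Lambda$, both $|du^a_j|$ and the hyperbolic angle between $\dot\gamma_j$ and $\nabla u^a_j$ are therefore bounded. At such points $\eta\le N_j^a\le C$ for a fixed $\eta>0$, and $|p_j'|\le C|A_j^a|$. By \eqref{E:L2}, the norm of $\min(p_j,\Lambda)$ in $H^1(0,1)$ is bounded in probability.

Any uniform limit of these truncations is at most $(u^a\circ\gamma)'<\Lambda-1$, as one sees by comparing integrals over subintervals. So the truncation is eventually inactive, and $p_j-(u^a\circ\gamma)'\to0$ uniformly, in probability. We conclude that
\begin{equation}\label{E:initial}
du_j^a(\dot\gamma_j(0))-du^a(\dot\gamma(0))\to0,\qquad|\dot\gamma_j(0)|^2-|\dot\gamma(0)|^2\to0
\end{equation}
in probability.

Apply this with one starting point $x$ and $n(n+1)/2$ small target balls, chosen so that a quadratic form is determined by its values on the corresponding vectors $\dot\gamma(0)$. By \eqref{E:initial}, for most $x$ the differentials of the $n$ coordinate functions $u^a_j$ form a basis of $T_x^*\cM_j$. In this basis, the coefficients of $\g_j$ and of the remaining $du_j^a$ converge. Hence $\Gamma_j\to\Gamma$ on $O$, and the sets $E_j$ exist.

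\medskip\noindent\textbf{STEP 2: Hessians.}
On a set where $\Gamma_j$ is bounded, the $N_j^a$ are bounded above and below, and the hyperbolic angles between the gradients are bounded. There $|S_j|\le C\sum_a|A^a_j|$, so \eqref{E:L2} gives an $L^2$ bound.

We may assume that $\varphi=\tilde\varphi(u)$, where $\tilde\varphi$ is a smooth compactly supported function of the $n$ coordinates. Let $\vartheta$ be a smooth compactly supported function on matrices which equals the $(a,b)$ entry near $\Gamma(\cK)$. By Proposition \ref{P:lens}(i), the field $\tilde\varphi(u_j)\vartheta(\Gamma_j)V_j^c$ has compact support in $O_j$. Therefore
\[
\int\tilde\varphi(u_j)\,V^c_j\big(\vartheta(\Gamma_j)\big)\,d\m_j=-\int\vartheta(\Gamma_j)\Big(V_j^c\big(\tilde\varphi(u_j)\big)+\tilde\varphi(u_j)H^c_j\Big)\,d\m_j.
\]
The right-hand side involves only $u_j,\Gamma_j,H_j$. It converges to the corresponding integral on $\cM$, which equals $\int\varphi\,V^c(\Gamma^{ab})\,d\m$. By the $L^2$ bound, the left-hand side is $\int_{E_j}(\varphi\circ\pi_j)V^c_j(\Gamma^{ab}_j)\,d\m_j+o(1)$. The claim now follows from
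\[
2S^{abc}=\frac{V^b(\Gamma^{ac})}{N^b}+\frac{V^c(\Gamma^{ab})}{N^c}-\frac{V^a(\Gamma^{bc})}{N^a}.\qedhere
\]
\end{proof}

\subsection{A Lipschitz cross product}

\begin{Lemma}[Extension of the cross product]\label{L:cross}
Let $k\ge2$ and $\eps>0$. There is a smooth $(1+\eps)$-Lipschitz map $\Psi:(\R^k)^{k-1}\to\R^k$ such that
\[
|\Psi|\le2,\qquad\Psi(e_1,\dots,e_{k-1})=e_k,\qquad\Psi(RX)=(\det R)\,R\,\Psi(X)\quad\text{for all }R\in O(k).
\]
\end{Lemma}

\begin{proof}
For $R\in SO(k)$, the nonzero singular values of $R-\mathrm{Id}$ occur in pairs. Hence $2|Re_k-e_k|^2\le\sum_{a=1}^k|Re_a-e_a|^2$, that is,
\[
|Re_k-e_k|^2\le\sum_{a<k}|Re_a-e_a|^2.
\]
So the cross product is $1$-Lipschitz on the set of orthonormal $(k-1)$-frames. By Kirszbraun's theorem it has a $1$-Lipschitz extension to $(\R^k)^{k-1}$, which we compose with the projection onto the unit ball. Average over $O(k)$ and mollify with a radial kernel. The resulting map is smooth, equivariant and $1$-Lipschitz. Equivariance under reflection in $e_k^\perp$ shows that it sends $(e_1,\dots,e_{k-1})$ to $\mu e_k$, where $\mu$ is as close to $1$ as we wish. Divide by $\mu$.
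\end{proof}

Let $\delta>0$ be small, depending only on $n$, and put $\eps=\delta^2$. Suppose $n-1$ functions with $|du^a|>1$ are given, with fields $V^0,\dots,V^{n-2}$. Let $T=V^0/|V^0|$, and let $\|\cdot\|$ be the norm of the Riemannian metric $2T^\flat\otimes T^\flat-\g$. For $a\ge1$, let $X^a$ be the projection of $V^a/\eps$ onto $T^\perp$. Let $\chi\in[0,1]$ be a fixed smooth function of the $n-1$ numbers $\|V^a-\sqrt2\,T\|^2/\delta^2$. We take $\chi=1$ when all of them are at most $1/4$, and $\chi=0$ when one of them is at least $1$. Define
\begin{equation}\label{E:Z}
Z=\chi\,\Psi(X^1,\dots,X^{n-2})\in T^\perp.
\end{equation}
This field is defined only up to sign, which does not affect any term of \eqref{E:bochner}.

\begin{Lemma}[Energy of the cross product]\label{L:Z}
With $c_1=(1+C\delta)\delta^{-4}$ and $c_0=C\delta^{-5}$, where $C=C(n)$,
\[
\tr(\nabla Z\circ\nabla Z)\le c_0|A^0|^2+c_1\sum_{a=1}^{n-2}|A^a|^2.
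\]
\end{Lemma}

\begin{proof}
On the support of $\chi$ we have $V^a=\sqrt2\,T+O(\delta)$ and $N^a=1+O(\delta)$. So each induced metric $\hat\g^a$ agrees with $\|\cdot\|^2$ up to a factor $1+O(\delta)$. Also $\|\nabla T\|\le C|A^0|$ and $\|d\chi\|\le C\delta^{-1}\sum_{a\ge0}|A^a|$.

Differentiate \eqref{E:Z} in an orthonormal frame of $T^\perp$ that is parallel at the given point for the projected connection. The full derivatives of this frame are bounded by $\|\nabla T\|$. Since $\delta^{-1}=\delta/\eps$, we obtain
\[
\|\nabla Z\|\le\frac{1+C\delta}\eps\Big(\sum_{a\ge1}|A^a|^2\Big)^{1/2}+\frac C\eps|A^0|.
\]
Conclude using $\tr(\nabla Z\circ\nabla Z)\le\|\nabla Z\|^2$ and $(p+q)^2\le(1+\delta)p^2+(1+\delta^{-1})q^2$.
\end{proof}

\subsection{Proof of the main result}

We now prove Theorem \ref{T:main}. Fix $\psi$ with $\psi=1$ on $[1/2,\infty)$. Put $c_a=c_1$ for $1\le a\le n-2$, and enlarge the constant in $c_0$ so that $c_0\ge4K$.

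\medskip\noindent\textbf{STEP 1: An integral inequality.}
Let $\Omega^0,\dots,\Omega^{n-2}$ be lenses. Suppose they lie in the intersection of $n$ further lenses whose time functions form a coordinate system on that intersection. We claim that
\begin{equation}\label{E:integral}
\int\Ric(Z,Z)\,d\m\le\sum_{a=0}^{n-2}c_a\int_{\Omega^a}\psi(N^a)\Ric(V^a,V^a)\,d\m.
\end{equation}
Approximate every lens by Proposition \ref{P:lens}. Extend $\cE^a$, $H^a$ and $Z$ by zero, and set
\[
\cQ=\sum_ac_a\cE^a-\tr(\nabla Z\circ\nabla Z)+(\dv Z)^2.
\]
Define $\cQ_j$ in the same way. On the support of $Z_j$, all $N^a_j\ge1/2$. So $Z_j$ has compact support, and $\psi(N_j^a)=1$ there. Lemma \ref{L:energy} and \eqref{E:bochner} give
\begin{equation}\label{E:Qj}
\int\cQ_j\,d\m_j=\int\Big(\Ric(Z_j,Z_j)-\sum_ac_a\psi(N_j^a)\Ric(V_j^a,V_j^a)\Big)d\m_j\le0.
\end{equation}
The last inequality holds because $\cM_j$ is $K$-dominated, $Z_j\perp V_j^0$ and $\|Z_j\|\le2$. The equality in \eqref{E:Qj} also holds on $\cM$. It therefore suffices to prove $\int\cQ\,d\m\le\liminf_j\int\cQ_j\,d\m_j$.

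By Lemmas \ref{L:energy} and \ref{L:Z},
\begin{equation}\label{E:lower}
\cQ_j\ge-C\sum_a(H_j^a)^2\qquad\text{on all of }\cM_j.
\end{equation}
Up to a null set, $\cM$ is divided into finitely many open sets, each contained in or disjoint from each $\Omega^a$. Consider one that lies in some $\Omega^a$. Apply Proposition \ref{P:deriv} to the lenses containing it, including the $n$ coordinate lenses. Remove from $E_j$ the approximations of the other lenses, which changes its measure by $o(1)$.

On $E_j$ we can write $\cQ_j=Q(\Gamma_j,H_j,S_j)$. Here the occurrences of $H$ in \eqref{E:energy} are treated as independent variables, and $S$ denotes the Hessian components in the frame of coordinate gradients. The function $Q$ is a quadratic polynomial in $S$ with continuous coefficients. Its quadratic part is nonnegative, since the pointwise estimates in Lemmas \ref{L:energy} and \ref{L:Z} hold for arbitrary Hessians. Hence
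\[
\cQ_j\ge Q(\Gamma_j,H_j,S\circ\pi_j)+\partial_SQ(\Gamma_j,H_j,S\circ\pi_j)\cdot(S_j-S\circ\pi_j)\qquad\text{on }E_j.
\]
Let $0\le\varphi\le1$ be continuous, with compact support in $\bigcup_a\Omega^a\setminus\bigcup_a\partial\Omega^a$. Proposition \ref{P:deriv}, together with \eqref{E:lower} and Proposition \ref{P:lens}(iii), gives
\[
\liminf_j\int\cQ_j\,d\m_j\ge\int\varphi\,\cQ\,d\m-C\int(1-\varphi)\sum_a(H^a)^2\,d\m.
\]
Letting $\varphi$ increase to $1$ almost everywhere on $\bigcup_a\Omega^a$ proves \eqref{E:integral}. The same argument with $\cQ=\cE^0$ gives
\begin{equation}\label{E:sec}
\int_{\Omega^0}\psi(N^0)\Ric(V^0,V^0)\,d\m\ge0.
\end{equation}

\medskip\noindent\textbf{STEP 2: Lenses in a tangent space.}
Let the given basis lie in $T_o\cM$. We may assume $e_0$ is future directed. Let $(t,y)$ be the corresponding linear coordinates on the Minkowski space $T_o\cM$, and fix a small $\eta>0$.

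Choose $w\le1/\sqrt2$, positive exactly on the open unit ball and equal to $1/\sqrt2$ for $|y|\le1-\eta$. Choose $\zeta$ with $\zeta'=1$ on $(1-\eta)I$, and with $b$ so small that $\kappa$ times the Euclidean norm of $dw$ is at most $\eps$. Put $\eps'=\eps/\sqrt{2+2\eps^2}$. Let $\theta$ be a smooth periodic zigzag function of mean zero with $|\theta'|\le\eps'$, such that $\theta'$ takes each of the values $\pm\eps'$ on a fraction $(1-\eta)/2$ of a period.

Define $\Omega^0,\dots,\Omega^{n-2}$ using $w$, $\zeta$ and the time coordinates
\[
t^0=t,\qquad t^a=t-\theta(y_a)\quad(1\le a\le n-2).
\]
The fields $V^a$ are bounded independently of $\eta$. Take the period of $\theta$ sufficiently small. Then, outside a subset of $\bigcup_a\Omega^a$ of relative volume $O(\eta)$, every point lies in all these lenses and satisfies
\[
V^0=\sqrt2\,e_0,\qquad V^a=\sqrt{2+2\eps^2}\,e_0\pm\eps e_a,\qquad Z=\pm e_{n-1}.
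\]
For each $a\ge1$, each of the two signs occupies half of the volume, up to a fraction $O(\eta)$.

For the coordinate lenses, use the time coordinates $t$ and $t+y_i/10$, $1\le i\le n-1$, with common data $\tilde w,\tilde\zeta$. Take $\tilde w\le1/2$ radial and nonincreasing, with $\tilde\kappa\,d\tilde w$ of Euclidean norm at most $1/10$. We can choose these lenses large enough to contain all the $\Omega^a$. Their time functions determine, and are smoothly determined by, $t/\tilde w(y)$ and $y/\tilde w(y)$. So they form a coordinate system.

\medskip\noindent\textbf{STEP 3: Conclusion.}
Transfer these lenses to $\cM$ by $x\mapsto\exp_o(\rho x)$, and multiply $\g$ and all $\g_j$ by $\rho^{-2}$. This preserves the hypotheses. As $\rho\to0$, the metric in these coordinates converges smoothly to the Minkowski metric, and its Ricci tensor is $\rho^2(\Ric_o+o(1))$. Since $o$ has arbitrarily small causally convex neighborhoods, the images are lenses for small $\rho$.

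Divide \eqref{E:integral} and \eqref{E:sec} by $\rho^2\m(\Omega^0)$. Let $\rho\to0$ and then $\eta\to0$. The mixed terms cancel between the two signs. We obtain $\Ric(e_0,e_0)\ge0$ and
\[
\Ric(e_{n-1},e_{n-1})\le c_1\eps^2\sum_{a=1}^{n-2}\Ric(e_a,e_a)+\big(2c_0+(n-2)(2+2\eps^2)c_1\big)\Ric(e_0,e_0).
\]
Here $c_1\eps^2=1+C\delta$, and $C$ may be taken as large as we like. Replacing $\delta$ by $\delta/C$ gives \eqref{E:main}.\qed

\section{Realization of nonnegatively curved factors}\label{S:converse}

We prove Theorem \ref{T:factor}(ii) using three known results.
\begin{itemize}
\item A nonnegatively curved metric on a closed three-manifold with finite fundamental group is a smooth limit of positively curved metrics (Hamilton \cite{Ham}).
\item A closed three-manifold of positive sectional curvature is a Lipschitz limit of Euclidean polyhedral manifolds whose edges have total angle at most $2\pi$ (Petrunin \cite{Pet}; see also \cite[Sec.\ 2]{LMPS}).
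\item The tangent cone at a vertex of such a polyhedral manifold is the boundary of a convex polyhedral cone in $\R^4$, possibly a doubly covered three-dimensional one (Alexandrov's embedding theorem; cf.\ \cite[Sec.\ 3]{LMPS}).
\end{itemize}
By the first two results and a diagonal argument, it suffices to prove the following.

\begin{Proposition}[Polyhedral factors]
Let $P$ be a closed Euclidean polyhedral three-manifold with edge angles at most $2\pi$. Then $(-L,L)\times P$ is a limit in measure of $3$-dominated globally hyperbolic spacetimes.
\end{Proposition}

\begin{proof}
We use static metrics $\g'=e^{2U}dt^2-e^{-2U}\gamma$. With $\bar\g=e^{2U}dt^2+e^{-2U}\gamma$, their Ricci tensor is
\begin{equation}\label{E:static}
\Ric_{\g'}=e^{2U}(\Delta_\gamma U)\,\bar\g+\Ric_\gamma-2\,dU^2.
\end{equation}
Each singular edge will be replaced by a long neck modeled on Levi-Civita's cylindrical vacuum solution, with a small parameter $\sigma>0$. Constants below are independent of $\sigma$. After scaling, the unit balls about the vertices are disjoint cones $dR^2+R^2q$.

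\medskip\noindent\textbf{STEP 1: The vertices.}
Each convex cone given by Alexandrov's theorem is, within its span, the epigraph of a convex piecewise linear function. Multiplying that function by $s\in[0,1]$ joins $q$ to the round metric. This gives a smooth path $q(s)$ of spherical cone metrics with angles $2\pi\beta_i(s)\le2\pi$. We reparametrize it to be constant near $s=0$ and $s=1$. After pulling back by diffeomorphisms, $q(s)=d\vartheta^2+\beta_i(s)^2\sin^2\vartheta\,d\phi^2$ on fixed discs about fixed marked points.

Put $R_\sigma=e^{-1/\sigma^4}$. Define $\gamma_0=dR^2+R^2q(1+\sigma^4\log R)$ for $R_\sigma\le R\le1$. Let $\gamma_0$ be Euclidean for $R\le R_\sigma$, and equal to the metric of $P$ outside the unit balls. Let $\varrho=(R^2+R_\sigma^2)^{1/2}$ for $R\le1/2$, interpolated radially to $\varrho=1$ outside the unit balls. Then $\Delta_{\gamma_0}\log\varrho\ge\frac12\varrho^{-2}$ for $R\le1/2$ and small $\sigma$.

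Let $r$ be the distance to a singular edge. For a small fixed $a>0$, the tubes $\{r<2a\varrho,\ R>R_\sigma/2\}$ are disjoint. In each of them
\[
\gamma_0=dr^2+dz^2+\beta^2r^2d\phi^2,
\]
where $c\le\beta\le1$ is a smooth function of $(r^2,z)$ whose derivatives of order $k\ge1$ are $O(\sigma^4\varrho^{-k})$. Outside the tubes, $\Ric_{\gamma_0}=O(\sigma^4\varrho^{-2})$.

\medskip\noindent\textbf{STEP 2: The edges.}
In a tube, set
\[
l=\beta^{1/\sigma^2}\varrho,\qquad D=(r^2+l^2)^{1/2},\qquad\Lambda=\log(D/\varrho).
\]
Let $\chi(r^2,z)$ be a cutoff supported in the tube and equal to $1$ on $\{r\le a\varrho,\ R\ge R_\sigma\}$, with derivatives of order $k$ bounded by $C\varrho^{-k}$. With $\kappa=\sigma^2\chi\Lambda$ and a large constant $C_1$, define
\[
\gamma=e^{2\kappa}(dr^2+dz^2)+\beta^2r^2d\phi^2,\qquad U=\sigma\chi\,(\Lambda+e^{\Lambda/2})+C_1\sigma\log\varrho.
\]
Outside the tubes, put $\gamma=\gamma_0$ and $U=C_1\sigma\log\varrho$. On each axis $e^\kappa=\beta$, so $\gamma$ is a smooth metric. Also $c\le e^\kappa\le C$ and $U\le C\sigma$.

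Let $W=l^2D^{-4}+D^{-3/2}\varrho^{-1/2}$ in the tubes. Elsewhere let $W=\varrho^{-2}$ and $D=\varrho$. We claim that
\begin{equation}\label{E:neck}
\Delta_\gamma U\ge c\sigma W-C\sigma,\qquad|\Ric_\gamma-2\,dU^2|_\gamma\le C\sigma^2W,\qquad|dU|_\gamma\le C\sigma/D.
\end{equation}
Where $\chi=1$, we have $\Lambda_z=O(\varrho^{-1})$, $\Lambda_{zz}=O(\varrho^{-2})$ and
\[
\Lambda_r=\frac r{D^2}+O(r\varrho^{-2}),\qquad\Lambda_{rr}=\frac{l^2-r^2}{D^4}+O(\varrho^{-2}).
\]
Up to errors $O(\sigma^2/(D\varrho))$, the angular component of $\Ric_\gamma$ vanishes and
\begin{align*}
\Ric_{rr}&=-\kappa_{rr}-\kappa_{zz}+\kappa_r/r=2\sigma^2r^2D^{-4},\\
\Ric_{zz}&=-\kappa_{rr}-\kappa_{zz}-\kappa_r/r=-2\sigma^2l^2D^{-4},\\
\Ric_{rz}&=(\kappa-\log\beta)_z/r=0.
\end{align*}
The last line uses $\kappa-\log\beta=\frac{\sigma^2}2\log(1+r^2/l^2)$. On the other hand,
\[
2\,dU^2=2\sigma^2r^2D^{-4}dr^2+O(\sigma^2D^{-3/2}\varrho^{-1/2}).
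\]
The leading terms cancel, which gives the second estimate in \eqref{E:neck}. The third is immediate. For the first, we have
\[
e^{2\kappa}\Delta_\gamma\Lambda\ge2l^2D^{-4}-C\varrho^{-2},\qquad e^{2\kappa}\Delta_\gamma e^{\Lambda/2}\ge\tfrac14D^{-3/2}\varrho^{-1/2}-C\varrho^{-2}.
\]
Where $\chi\ne1$, the quantities $D$ and $\varrho$ are comparable. There the Laplacian of $\chi(\Lambda+e^{\Lambda/2})$ is $O(\varrho^{-2})$, while $\Ric_\gamma$ and $dU^2$ are $O(\sigma^2\varrho^{-2})$. Finally, $e^{2\kappa}\Delta_\gamma\log\varrho=\Delta_{\gamma_0}\log\varrho$. So a large $C_1$ absorbs all the terms $-C\varrho^{-2}$ on $\{R\le1/2\}$, and elsewhere those terms are bounded. This proves \eqref{E:neck}.

\medskip\noindent\textbf{STEP 3: The curvature condition.}
On $(-L,L)\times P$, put $\g=e^{-\mu t^2}\g'$ with $\mu>0$. This metric is globally hyperbolic. By \eqref{E:static}, \eqref{E:neck} and the formula for a conformal change,
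\[
\Ric_\g=B\,\bar\g+2\mu e^{-2U}\g'+E,\qquad B=e^{2U}\Delta_\gamma U+\mu e^{-2U},
\]
where
\[
|E|_{\bar\g}\le C\big(\sigma^2e^{2U}W+\mu L\sigma/D+\mu^2L^2e^{-2U}\big).
\]
For small $\sigma$, we have $e^{2U}\ge cD^{C\sigma}$, so $1/D\le Ce^{2U}W$. Choose first $\mu$ small and then $\sigma\ll\mu$. Then $B\ge c\sigma e^{2U}W+\frac12\mu e^{-2U}$ and $|E|_{\bar\g}\le B/2$. For unit timelike $v$ and unit spacelike $e\perp v$, it follows that
\[
\Ric_\g(v,v)\ge\tfrac12B\,\bar\g(v,v),\qquad\Ric_\g(e,e)\le\tfrac32B\,\bar\g(e,e).
\]
Orthogonality implies $\bar\g(e,e)\le\bar\g(v,v)$. Hence $\g$ is $3$-dominated.

\medskip\noindent\textbf{STEP 4: Convergence.}
Let $\mu\to0$ with $\sigma\ll\mu$, and take the identity maps in Definition \ref{D:conv}. Away from the singular set of $P$, the metrics converge locally uniformly to the product metric. Almost shortest paths can avoid that set, which gives the lower bound for time separations on compact subsets of its complement.

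For the upper bound, note that $e^{2U}\le1+o(1)$ and $e^{-2U}\gamma\ge(1-o(1))\gamma_0$. Moreover, $\gamma_0$ differs from the metric of $P$ only on balls of radius $o(1)$ about the vertices. Finally, the volume densities are at most $C\operatorname{dist}^{-C\sigma}$, where $\operatorname{dist}$ is the distance to the singular set. So the volume measures converge.
\end{proof}

\section{Outlook}\label{S:outlook}

Theorem \ref{T:factor} suggests a stronger form of the conjecture in \cite{GGMOWZ} for four-dimensional vacuum spacetimes. Diamonds along a long maximizer should be close in measure to diamonds in a product over an Alexandrov space of nonnegative curvature. Besides the splitting itself, a proof along our lines would need lenses in nonsmooth or collapsed limits.

Two further questions remain. We do not know whether every factor in Theorem \ref{T:factor}(ii) can be reached, at least locally, by vacuum spacetimes. We also do not know the optimal form of \eqref{E:main} when $\Ric(e_0,e_0)>0$. Superpositions of null dust and cosmic strings have energy density at least $|p_1|+|p_2|+|p_3|$, where the $p_i$ are the principal pressures. It is natural to ask whether every smooth four-dimensional vacuum limit does.

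\appendix
\section{A Ricci flat approximation of a cosmic string}\label{S:string}

\begin{Proposition}[Nonflat factors]
Let $0<\beta<1$, and let $X$ be the product of a line and the flat cone of angle $2\pi\beta$. Every open diamond in $\R\times X$ with tips off the singular set is a limit in measure of diamonds in four-dimensional globally hyperbolic vacuum spacetimes.
\end{Proposition}

\begin{proof}
We use the periodic black holes of Myers \cite{Mye} and Korotkin--Nicolai \cite{KN},
\[
\g=e^{2U}dt^2-e^{-2U}\big(e^{2k}(dr^2+dz^2)+r^2d\phi^2\big),\qquad k_r=r(U_r^2-U_z^2),\quad k_z=2rU_rU_z.
\]
Here $U$ is the renormalized Newtonian potential of rods of density $1/2$ and small length $\sigma$, centered at the integer points of the axis. Between the rods, $k=0$ on the axis. The metric is vacuum and smooth off the rods, which are nondegenerate horizons.

By Fourier expansion in $z$, we can normalize $U$ so that $U-\sigma\log r$ and its gradient are $O(\sigma e^{-r})$ for $r\ge1$. Let $\mathcal B$ be the union of the coordinate balls of radius $1/4$ about the integer points. Outside $\mathcal B$ we have $|\nabla U|\le C\sigma$, and integration gives
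\begin{equation}\label{E:MKN}
U=\sigma\log(1+r)+O(\sigma),\qquad k=\sigma^2\log(1+r)+O(\sigma^2).
\end{equation}
The optical metric is complete at the horizons and at infinity, so the exterior is globally hyperbolic.

Put $\varrho=\beta^{-1/\sigma^2}$ and $(t,r,z)=(\varrho^{1-2\sigma}t',\varrho r',\varrho z')$. By \eqref{E:MKN}, as $\sigma\to0$,
\[
\varrho^{2\sigma-2}\g\longrightarrow dt'^2-\beta^{-2}(dr'^2+dz'^2)-r'^2d\phi^2
\]
locally uniformly on $\{r'>0\}$. The limit is $\R\times X$.

On bounded sets, the rescaled lapse is at most $1+o(1)$, by the maximum principle for $U$. Outside $\mathcal B$, the rescaled spatial metric is at least $1-o(1)$ times the metric of $X$, and the ratio tends to infinity where $r\le1$. Collapse each ball of $\mathcal B$ radially to its center, by a map that is the identity outside the concentric balls of radius $1/2$. This gives a $(1+o(1))$-Lipschitz map to $X$ on bounded sets. Time separations therefore converge away from the axis, as in Step 4 of Section \ref{S:converse}.

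In each ball of $\mathcal B$, the functions $U$ and $k$ differ by bounded amounts from their Schwarzschild values $U_0$ and $k_0$, because $r|\nabla U_0|\le C$. So each ball has bounded volume per unit of $t$, and these balls contribute nothing after rescaling. Together with \eqref{E:MKN}, this shows that the volume measures converge.
\end{proof}

\end{document}
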